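\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title{Convex Barriers on Randomly Driven Kadanoff Sand Piles,\\ Application to the Critical Exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Convex Barriers on Kadanoff Sand Piles}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the sand piles of Kadanoff, Nagel, Wu and Zhou, grains are dropped at random on $L$ columns, and the pile relaxes after each grain. For their local limited rule, simulations and scaling arguments of the early 1990s predict that the stationary pile is at distance $L^{-1/3}$ from its critical state. We prove this prediction, with bounds that match up to constant factors. We also prove that the exponent is universal: the slope falls short of an explicit critical value by $\Theta(L^{-1/3})$ for every decreasing rule that moves at least two grains. This covers KSPM($D$) for all $D\ge3$, with critical slope $D/2$. As a consequence, a positive fraction of the grains trigger avalanches of length at least of order $L^{1/3}$.
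\end{abstract}

\section{Introduction}

Bak, Tang and Wiesenfeld \cite{btw} proposed that a slowly fed sand pile drives itself to a critical state, a phenomenon known as \emph{self-organized criticality}. In one dimension their pile, where grains fall one at a time, is trivial. Kadanoff, Nagel, Wu and Zhou \cite{knwz} found that letting several grains fall together produces avalanches on many scales. They asked which scaling laws hold, and whether these laws depend on the rule.

Perrot and R\'emila studied one such rule, KSPM($D$), when every grain is dropped on the first column. They proved that, beyond a logarithmic number of columns, the slopes form waves $(D-1,\dots,1)$, first for $D=3$ \cite{pr11} and then for all $D$ \cite{pr14}. The present paper treats the original experiment of \cite{knwz}, where each grain is dropped on a random column. We work with the whole class of decreasing rules \cite{pr15}.

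\begin{definition}
A \emph{rule} consists of integers $r_1\ge\dots\ge r_p\ge1$, of sum $n$, and an integer threshold $\theta\ge n-1$. On $L$ columns it defines the following model.
\begin{itemize}
\item A \emph{configuration} is a sequence $h=(h_1,\dots,h_L)$ of non-negative integers. Its \emph{slopes} are $\sigma_i=h_i-h_{i+1}$, with $h_{L+1}=0$. Slopes may be negative.
\item If $\sigma_i>\theta$, column $i$ can be \emph{fired}: it loses $n$ grains and column $i+j$ receives $r_j$ of them. Grains sent beyond column $L$ are lost.
\end{itemize}
\end{definition}

KSPM($D$), the nonlocal limited rule of \cite{knwz}, has $r_j=1$ and $p=n=\theta=D-1$. The \emph{local limited} rule has $p=1$, classically with $n=\theta=2$. When $p=1$, a column $i<L$ with $\sigma_i\le\theta-n$ is called a \emph{trough}. Troughs are the columns that stop avalanches.

A configuration is \emph{stable} if no column can be fired. Firing a column lowers no other slope, so every configuration reaches a unique stable one, whatever the order of firings. We drop grains on each column at the times of independent Poisson processes of rate $1$, and stabilize instantly after each grain. The firings caused by one grain form its \emph{avalanche}. This defines a Markov process on the finite set of stable configurations.

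\begin{theorem}\label{thm:main}
Fix a rule with $n\ge2$ and a number $\varepsilon>0$, and let $s=\theta-\frac{n-1}{2}$. Under any stationary law, as $L\to\infty$:
\begin{enumerate}
\item Uniformly for $L^{2/3}\le x\le(1-\varepsilon)L$,
$$\E\, h_x=s\,(L-x)-\Theta(L^{2/3}).$$
The expected number of grains is $\frac s2L^2-\Theta(L^{5/3})$.
\item If $p=1$, the expected density of troughs is $\Theta(L^{-1/3})$.
\item For some $c>0$, with probability at least $c$, the next grain causes a firing at distance at least $cL^{1/3}$ from the column where it is dropped.
\end{enumerate}
\end{theorem}

The mean slope is thus $s-\Theta(L^{-1/3})$. For KSPM($D$) the critical slope is $s=D/2$, which is also the mean slope of a wave. The hypothesis $n\ge2$ is necessary: for $n=1$, the pile whose slopes all equal $\theta$ is absorbing.

The second item is the classical conjecture on this model. Carlson, Chayes, Grannan and Swindle \cite{ccgs1,ccgs2} identified the vanishing of the trough density as its critical phenomenon, and related it to singular diffusion. Treating the troughs as independent would give the exponent $1/2$. The value $1/3$ rests on simulations and scaling arguments \cite{ccgs1,krug,kckfp,cfkkp}, see also \cite{omt}. To our knowledge it had not been proved for any rule. Rigorous results on self-organized criticality mostly concern abelian models, such as Dhar's \cite{dhar} or activated random walks \cite{hjjm}. Here grain additions do not commute, since a grain dropped on column $i+1$ lowers $\sigma_i$, and no formula for the stationary law is known.

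The exponent has the following explanation. A pile hides a sequence of independent \emph{digits}, which firings cannot change and which the dropped grains renew in constant time. Over $\ell$ columns the digits impose height fluctuations of order $\sqrt\ell$, and a pile of slope $s-\rho$ can absorb $\rho\ell$. Sand is therefore forced to move up to the scale $\ell=\rho^{-2}$, which creates a current $\ell^{3/2}=\rho^{-3}$. In a stationary pile this current is of order $L$. For the local limited rule the digits are the parities of the slopes, and this use of their fluctuations goes back to \cite{kckfp,cfkkp}. The hard part is to show that nothing creates a larger current. We do so by building, one time scale after another, a firing schedule that keeps the pile stable with a small current.

\section{Digits and barrier}

Constants $c,C>0$ may change from line to line. They do not depend on $L$, which is always assumed large. The process $h(t)$ is stationary, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. The quantity to estimate is the \emph{gap}
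$$\Gamma_i=s(L-i)-h_i.$$

\subsection{Previous results about firings}

Sequences are extended by $0$ at indices $i\le0$, unless a value at $0$ is given. We write $\nabla f_i=f_i-f_{i-1}$ and $\Delta f_i=f_{i+1}-2f_i+f_{i-1}$. The oscillation $\osc_I f$ is $\max_I f-\min_I f$, and $\one_x$ is one grain on column $x$. Let $R_j=r_{j+1}+\dots+r_p$, let $m=R_0+\dots+R_{p-1}$, and define
$$(Af)_i=nf_i-\sum_{j=1}^p r_jf_{i-j},\qquad (Rf)_i=\sum_{j=0}^{p-1}R_jf_{i-j}.$$
Then $A=R\nabla=\nabla R$. Firing each column $i$ exactly $u_i$ times turns $h$ into $h-Au$, and removes $(Ru)_x$ grains from the first $x$ columns.

The operator $A^{-1}$ is the convolution with a sequence $(\kappa_k)_{k\ge0}$, where $n\kappa_k$ is the probability that a walk from $0$, taking step $j$ with probability $r_j/n$, visits $k$. Since $r_1>0$, the $\kappa_k$ are positive and converge exponentially fast to a positive limit. Hence $\kappa=\inf_k\kappa_k$ lies in $(0,1)$, and $R^{-1}=\nabla A^{-1}$ is the convolution with an absolutely summable sequence.

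Let $a(t)$ be $h(0)$ plus all grains dropped up to time $t$, and let $u(t)$ count the firings, so that $h(t)=a(t)-Au(t)$. We use the least action principle (see \cite{flp}) in the following form.

\begin{lemma}\label{lem:action}
Let $U(t)\in\mathbb N^L$ be non-decreasing in $t\in[0,T]$. If all slopes of $a(t)-AU(t)$ are at most $\theta$ for every $t\le T$, then $u(T)\le U(T)$.
\end{lemma}

\begin{proof}
Consider the first firing that makes some $u_i$ exceed $U_i(t)$. Just before it we have $u\le U(t)$, with equality at $i$. The slope at $i$ is then at most that of $a(t)-AU(t)$, so the firing is not allowed.\qed
\end{proof}

\subsection{Digits}

For $a\in\Z^L$, Euclidean division by $n$ from left to right gives unique $w\in\Z^L$ and $d\in\{0,\dots,n-1\}^L$ such that
\begin{equation}\label{eq:digits}
\nabla a+\theta=Aw+d.
\end{equation}
This is a form of the averaging system of \cite{pr14}. We call $d$ the \emph{digits} of $a$. The profile $g=a-Rw$ satisfies $\nabla g=d-\theta\le0$, that is,
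$$g_i=S_i-si,\qquad\text{where } S_i=\sum_{k=1}^i\Big(d_k-\frac{n-1}2\Big).$$
Digits are in bijection with the elements of the group $G=\Z^L/R\Z^L$. Firings do not change the class in $G$, so the class of $h(t)$ performs an irreducible random walk on $G$. Therefore \emph{in the stationary process, the digits at a given time are independent and uniform}.

For a stable configuration, write $h=g+R\tau$ with $\tau\in\Z^L$, and set
$$H=R\tau=sL-\Gamma-S,\qquad \mu_i=\min(\tau_{i-p+1},\dots,\tau_i).$$
The next lemma says that no stable pile is much steeper than $g$.

\begin{lemma}\label{lem:steep}
The sequence $\mu$ is non-decreasing, and $H=m\mu+\omega$ with $\omega\ge0$ and $\sum_i\omega_i\le CL$. For $1\le i\le j\le L$,
\begin{equation}\label{eq:mono}
\Gamma_j\le\Gamma_i+S_i-S_j+C\sqrt L.
\end{equation}
\end{lemma}

\begin{proof}
Stability gives $(A\tau)_i+d_i=\nabla h_i+\theta\ge0$. Thus $n\tau_i>n\mu_{i-1}-n$, so $\tau_i\ge\mu_{i-1}$ and $\mu_i\ge\mu_{i-1}$.

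We have $0\le\omega_i\le m\sum_{0\le j<p}|\nabla\tau_{i-j}|$ and $\nabla\tau=R^{-1}(\nabla h-\nabla g)$. Since $\nabla h_i\ge-\theta$ and $h_L\le\theta$, we have $\sum|\nabla h_i|\le CL$. This bounds $\sum\omega_i$.

Inequality \eqref{eq:mono} means $H_j\ge H_i-C\sqrt L$. As $\nabla H\ge-n$, it holds if $j\le i+\sqrt L$. Otherwise choose $k\in[i,i+\sqrt L]$ with $\omega_k\le C\sqrt L$, and use $H_j\ge m\mu_k=H_k-\omega_k$.\qed
\end{proof}

A column $i<L$ with $\mu_{i+1}>\mu_i$ is called a \emph{defect}. If $p=1$, then $\mu=\tau$ and $\theta-\sigma_i=d_{i+1}+n(\tau_{i+1}-\tau_i)$, so the defects are exactly the troughs.

Adding $\one_x$ to $a$ replaces $w$ in \eqref{eq:digits} by $w+e$, and $S$ by $S+\one_x-Re$. The \emph{carry} $e$ is given by
\begin{equation}\label{eq:carry}
e_i=\Big\lfloor\frac1n\Big(\sum_{j=1}^p r_je_{i-j}+d_i+(\nabla\one_x)_i\Big)\Big\rfloor .
\end{equation}
Appendix \ref{app:digits} analyses the evolution of the digits and proves the following.

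\begin{lemma}\label{lem:digits}
\begin{enumerate}
\item[(a)] Every real function $f$ of the digits satisfies $\E(f(1)-f(0))^2\ge c\operatorname{Var}f$.
\item[(b)] There is $\gamma\in(0,1)$, independent of $L$, with the following property. For $\nu$ distinct integers $k\ge0$, let $\mathcal E_k$ be an event of probability at most $\pi$, determined by the digits at time $k$ and the grains dropped in $(k,k+1]$. Then $\Prob(\bigcap_k\mathcal E_k)\le\pi^{\gamma\nu}$.
\item[(c)] For $q\ge100$, $t\le1$ and an interval $I\subseteq[0,L]$ of length at most $\ell$,
$$\big\|\osc_I\big(S(t)-S(0)\big)\big\|_q\le C_q\big(L^{1/100}+\sqrt{t\ell}\big).$$
The same bound holds for the partial sums of independent centred Poisson variables of parameter $t$, and, with $t=1$, for $S(0)$.
\end{enumerate}
\end{lemma}

\subsection{Successive configurations}

Comparing the pile at times $0$ and $1$ shows that the gap cannot be small. For $0\le x\le L-2\ell$, let
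$$\langle f\rangle_x=\sum_{i=x+1}^{x+\ell}(f_{i+\ell}-f_i).$$

\begin{proposition}\label{prop:lower}
Let $\ell=\lceil\Lambda L^{2/3}\rceil$, where $\Lambda$ is a large enough constant. Then
\begin{equation}\label{eq:window}
\E\langle H\rangle_x\ge c\,\ell^{3/2},\qquad
\E\big(\langle H(1)\rangle_x-\langle H(0)\rangle_x\big)_+\ge c\,\ell^{3/2}.
\end{equation}
Consequently $\E\Gamma_x\ge c(L-x)L^{-1/3}-C\sqrt L$ for every column $x$.
\end{proposition}

\begin{proof}
We have $\langle H\rangle_x=\langle h\rangle_x+s\ell^2-\langle S\rangle_x$. Let $M_y=\sum_{i\le y}h_i$. During $[0,1]$, the first $y$ columns gain $y$ grains on average and, by stationarity, lose as many. So $\E|M_y(1)-M_y(0)|\le2L$. Since $\langle h\rangle_x=M_{x+2\ell}-2M_{x+\ell}+M_x$, the mean absolute change of $\langle h\rangle_x$ is at most $8L$.

The variable $\langle S\rangle_x$ is a sum of independent centred digits with weights $1,2,\dots,\ell,\dots,2,1$. Its variance is of order $\ell^3$ and its fourth moment is $O(\ell^6)$. By Lemma \ref{lem:digits}(a) and H\"older's inequality, its mean absolute change is at least $c\ell^{3/2}$. Hence
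$$\E\big|\langle H(1)\rangle_x-\langle H(0)\rangle_x\big|\ge c\ell^{3/2}-8L.$$
By stationarity, the left side is twice the mean of the positive part. It is also at most $2\E\langle H\rangle_x+CL$, because $\langle H\rangle_x\ge-\sum\omega_i\ge-CL$. For large $\Lambda$ this proves \eqref{eq:window}.

As $\E\langle H\rangle_x=-\E\langle\Gamma\rangle_x$, the average of $\E\Gamma$ over $\ell$ consecutive columns exceeds its average over the next $\ell$ by at least $c\sqrt\ell$. Sum this over the $\lfloor(L-x)/\ell\rfloor$ blocks following $x$. Then use \eqref{eq:mono} to compare the first block with $\Gamma_x$, and the last with $\Gamma_L\ge-\theta$. If there is no such block, \eqref{eq:mono} alone suffices.\qed
\end{proof}

\subsection{Barrier}\label{sec:barrier}

We now build a schedule $U$ for Lemma \ref{lem:action}. Let $\delta=2^{-J}$ with $L^{-1/3}\le\delta<2L^{-1/3}$, and let $\xi=\delta^{-2}$, which is of order $L^{2/3}$. Multiples of $\delta$ are called \emph{grid times}. Let $b_i(t)$ be the number of grains dropped on column $i$ during $(t,t+\delta]$, and let
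$$Z(t)=A^{-1}\big(a(t)-g(t)\big).$$
This is an integer vector, since $\nabla Z=w$. It is the firing vector that would bring the pile down to $g$. Subtracting a convex function from it preserves stability.

\begin{lemma}\label{lem:barrier}
Let $T$ be a grid time. Suppose that for each grid time $t\le T$ we have an integer $\zeta(t)\ge0$ and an integer sequence $\Phi(t)$, with $\Phi_0=0$, such that:
\begin{enumerate}
\item[(i)] $\nabla\Phi_1\ge0$, $\ \Delta\Phi_i\ge b_i$ for $1\le i<L$, and $\ g_L+m\nabla\Phi_L+b_L\le\theta$;
\item[(ii)] $U(t)=Z(t)-\Phi(t)+\zeta(t)$ is non-decreasing in $t$, and $U(0)\ge0$.
\end{enumerate}
Then at time $T$ we have $\sum_{i\le x}h_i\ge\sum_{i\le x}g_i+(R\Phi)_x-m\zeta$ for all $x$.
\end{lemma}

\begin{proof}
At a grid time, $(a-AU)_i=g_i+(R\nabla\Phi)_i-\zeta R_{i-1}$, where $R_j=0$ for $j\ge p$. The last term raises no slope. Since $\nabla\Phi$ is non-negative and non-decreasing, the slope at $i<L$ is at most $\theta-n\Delta\Phi_i\le\theta-b_i$. By (i), the slope at $L$ is at most $\theta-b_L$. So the grains dropped before the next grid time create no slope above $\theta$.

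We may therefore keep $U$ constant between grid times and apply Lemma \ref{lem:action}. It gives $\sum_{i\le x}h_i\ge\sum_{i\le x}a_i-(RU)_x$, and $(RZ)_x=\sum_{i\le x}(a_i-g_i)$.\qed
\end{proof}

The difficulty is (ii). Up to a term that does not depend on time,
$$Z(t)=A^{-1}a(t)-F(t),\qquad\text{where } F=A^{-1}S.$$
The first term grows at a rate of order $x$ at column $x$, but $F$ oscillates much faster. We split $F$ according to time scales, and let $\Phi$ cancel as much of each part as convexity allows.

Let $\lambda\ge1$ be a constant, and put
$$\bar x=x+1/\delta,\qquad \rho(x)=\lambda\delta\,(L/\bar x)^{3/5}.$$
Define $P$, $Q(t)$ and $\bar Q$ on $\{0,\dots,L\}$, vanishing at $0$ and $1$, by $\Delta P=\rho$, $\Delta Q(t)=b(t)$ and $\Delta\bar Q=\delta$. Summing $\rho$, and using $\bar x\ge L^{1/3}/2$, we get
\begin{equation}\label{eq:rho}
0\le\nabla P\le C\lambda\xi,\qquad 1/\rho(x)\le2L^{-1/15}\,\delta\bar x .
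\end{equation}
For a grid time $t$ and $0\le j\le J$, let $t_j=2^{-j}\lfloor2^jt\rfloor$. Set $F^0(t)=F(t_0)$ and $F^j(t)=F(t_j)-F(t_{j-1})$ for $j\ge1$, and add $Q(t)-\bar Q$ to the last part $F^J(t)$. Then $F^j$ depends on $t$ only through $t_j$, and
$$\sum_jF^j=F+Q-\bar Q.$$
Take weights $\alpha_0,\dots,\alpha_J$ of sum $1$, with $\alpha_j$ proportional to $(j+1)^{-2}$. Write
$$\alpha_jP-F^j(t)=V^j(t)+B^j(t),$$
where $V^j$ is the greatest convex minorant of the left side on $\{0,\dots,L\}$. Thus $V^j_0=0$ and $B^j\ge0$. The remainder $B^j$ changes at most $2^j$ times per unit of time, so we define the \emph{cost} of the time interval $[k,k+1)$ at column $x$ by
$$W_k(x)=\max_j\ \max_{k\le t<k+1}\ 2^jB^j_x(t)/\alpha_j .$$
The next lemma, proved in Appendix \ref{app:cost}, pays all these costs with a function that is almost concave and grows slowly.

\begin{lemma}\label{lem:pay}
Let $\eta>0$, and let $\lambda$ be a large enough constant. With probability $1-O(L^{-2})$, there are functions $K(t)$ on $\{0,\dots,L\}$, for $0\le t\le L^2$, that are affine in $t$ between consecutive integers $k$ and satisfy
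$$K(k+1)-K(k)\ge W_k,\qquad \Delta K\le\delta,$$
$$|\nabla K(t)-\eta t|\le C\xi,\qquad 0\le K_0(t)\le\eta(t+\xi)/\delta.$$
\end{lemma}

We also need to return to integers.

\begin{lemma}\label{lem:round}
Let $\Psi$ be a real function on $\{0,\dots,L\}$ with $\Delta\Psi\ge\rho$. There is a convex integer-valued function $\Psi'$ with $0\le\Psi-\Psi'\le2+1/\rho$ and $\lfloor\nabla\Psi_1\rfloor\le\nabla\Psi'\le\nabla\Psi_L$.
\end{lemma}

\begin{proof}
Let $\Psi'_x$ be the maximum of $jx+\lfloor\min_y(\Psi_y-jy)\rfloor$ over the integers $j$ from $\lfloor\nabla\Psi_1\rfloor$ to $\lfloor\nabla\Psi_L\rfloor$. Only the upper bound on $\Psi-\Psi'$ needs a proof. For $x=0$ take $j=\lfloor\nabla\Psi_1\rfloor$. For $x\ge1$ take $j=\lfloor\nabla\Psi_x\rfloor$. Since $\rho$ is decreasing,
$$\Psi_x-jx-\min_y(\Psi_y-jy)=\sum_{y=1}^x(\nabla\Psi_y-j)_+\le\sum_{k\ge0}(1-k\rho(x))_+,$$
which is at most $1+1/\rho(x)$.\qed
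\end{proof}

\begin{proposition}\label{prop:upper}
With probability $1-O(L^{-2})$, we have $\sum_{i=1}^x\Gamma_i\le C\xi(x+\xi)$ for all $x$, and $\Gamma_x\le C\xi$ for all $x\ge L^{2/3}$.
\end{proposition}

\begin{proof}
Let $\eta=\kappa/6$, and take $\lambda$ and $K$ from Lemma \ref{lem:pay}. We use grid times $t\le sL/(m\eta)$, of which there are $O(\xi^2)$. By Chernoff bounds, we may assume that at all these times
$$\max_x|S_x|\le L^{3/5},\qquad \max_x\Big|\sum_{i=1}^x(b_i-\delta)\Big|\le L^{3/5}.$$

\emph{Construction.} Let $\tilde K(t)=\sum_j\alpha_jK(t_j)$ and
$$\Psi_x(t)=\sum_jV^j_x(t)+P_x+\bar Q_x-\tilde K_x(t)+(2\eta t+C_1\xi)\,x .$$
Then $\Delta\Psi\ge\rho$. The slopes of a greatest convex minorant lie between the extreme slopes of the function, so $\sum_j|\nabla V^j|\le C\xi+CJL^{3/5}\le C\xi$. We can thus fix $C_1$ so that $\eta t+1\le\nabla\Psi\le\eta t+C\xi$. Round $\Psi$ by Lemma \ref{lem:round}, and set $\Phi=\Psi'-\Psi'_0+Q$. Then $\Delta\Phi\ge b$ and
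\begin{equation}\label{eq:slopes}
\eta t\le\nabla\Phi(t)\le\eta t+C\xi .
\end{equation}
Since $g_L=S_L-sL$, condition (i) holds up to a deterministic grid time $T$ with $m\eta T=sL-O(\xi)$.

\emph{Monotonicity.} Let $\zeta=\zeta^\circ-\Psi'_0$, with an integer $\zeta^\circ(t)\ge0$ to be chosen. As $\Psi_0=-\tilde K_0$, we have $0\le-\Psi'_0\le C\xi^2$. Up to terms that do not depend on time,
$$U_x=(A^{-1}a)_x+\sum_j\big(B^j_x(t)+\alpha_jK_x(t_j)\big)-2\eta tx+(\Psi-\Psi')_x+\zeta^\circ .$$
Each term of the sum over $j$ is non-decreasing in $t$. Indeed, when $t_j$ advances by $2^{-j}$ from a value in $[k,k+1)$, the function $\alpha_jK(t_j)$ gains at least $\alpha_j2^{-j}W_k$, which is at least the old value of $B^j$. By \eqref{eq:rho}, $0\le(\Psi-\Psi')_x\le3+\eta\delta x$. So from $t$ to $t+\delta$, the quantity $U_x-\zeta^\circ$ increases by at least
$$\kappa\sum_{i=1}^xb_i(t)-3\eta\delta x-3\ \ge\ -Y(t)-3,$$
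where $Y(t)=\max_{0\le x\le L}\big(\delta x/2-\sum_{i=1}^xb_i(t)\big)$. Setting $\zeta^\circ(t+\delta)=\zeta^\circ(t)+\lceil Y(t)\rceil+3$ makes $U$ non-decreasing.

At time $0$ we have $h\ge0\ge g$, so $Z_x\ge\kappa(sx^2/2-L^{3/5}x)$, while $\Phi_x\le C\xi x$. Thus $U(0)\ge0$ for some $\zeta^\circ(0)=O(\xi^2)$, and (ii) holds.

\emph{Resulting bound.} The sequence $\exp(\delta x/2-\sum_{i=1}^xb_i)$ is a supermartingale in $x$, so $\Prob(Y(t)>y)\le e^{-y}$. The $Y(t)$ are independent. Hence $\zeta(T)\le C\xi^2$, except with exponentially small probability. By \eqref{eq:slopes}, $(R\Phi(T))_x\ge m\eta T(x-p)$. Lemma \ref{lem:barrier} now gives
$$\sum_{i=1}^xh_i(T)\ge\sum_{i=1}^xs(L-i)-C\xi(x+\xi).$$
Since $h(T)$ has the stationary law, this is the first claim. The second follows by averaging \eqref{eq:mono}, with $j=x$, over $1\le i\le x$.\qed
\end{proof}

\subsection{From heights to troughs and avalanches}

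\begin{proposition}\label{prop:troughs}
The expected number of defects is $O(L^{2/3})$. If $p=1$, it is $\Theta(L^{2/3})$.
\end{proposition}

\begin{proof}
Choose $i\in[L^{2/3},2L^{2/3}]$ with $\omega_i\le CL^{1/3}$. There are at most $i+\mu_L-\mu_i$ defects, and
$$m(\mu_L-\mu_i)\le H_L-H_i+\omega_i=\Gamma_i-\Gamma_L+S_i-S_L+\omega_i .$$
By Proposition \ref{prop:upper}, this is $O(L^{2/3})$ with probability $1-O(L^{-2})$. The upper bound follows.

Now let $p=1$. Call $z_i=\tau_{i+1}-\tau_i=\lfloor(\theta-\sigma_i)/n\rfloor$ the \emph{depth} of column $i<L$, and let $\pi_i=\Prob(z_i\ge1)$. The slope $\sigma_i$ decreases in only two ways. A firing of $i$ leaves a depth at most $1$, and a grain dropped on $i+1$ raises the depth by at most $1$. Let $N_i$ count the grains dropped on $i+1$ during $[0,1]$ that find a trough at $i$. Then $\E N_i=\pi_i$ and $z_i(1)\le\max(z_i(0),1)+N_i$. Therefore
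$$\E\big(z_i(1)-z_i(0)\big)_+\le\Prob(z_i(1)\ge1)+\E N_i=2\pi_i .$$
The variable $\langle H\rangle_x=n\langle\tau\rangle_x$ is a combination of the $z_i$, for $x<i<x+2\ell$, with coefficients in $[0,n\ell]$. The second bound of \eqref{eq:window} gives $\sum_{x<i<x+2\ell}\pi_i\ge c\sqrt\ell$. It remains to sum over $\lfloor L/(2\ell)\rfloor$ disjoint windows.\qed
\end{proof}

\begin{proposition}\label{prop:avalanche}
With probability at least $c$, a grain dropped on a uniform column $x$ causes a firing at distance at least $cL^{1/3}$ from $x$.
\end{proposition}

\begin{proof}
Let $k=\lfloor c_0L^{1/3}\rfloor$. Consider the event that $k+p<x\le L-k$, that $d_x=\dots=d_{x+p}=0$, and that $[x-k,x+k]$ contains no defect. By Proposition \ref{prop:troughs}, its probability is at least $n^{-p-1}-Cc_0-o(1)$. This is bounded away from $0$ if $c_0$ is small.

On this event, \eqref{eq:carry} gives $e_i=0$ for $i\le x$ and $e_i=-1$ for $i>x$. If the avalanche has firing vector $v$, the new stable configuration has $\tau'=\tau+e-\nabla v$. Suppose that $v$ vanishes on $[x-k-p,x-k]$ and on $[x+k-p,x+k]$. Then
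$$\mu'_{x+k}=\mu_{x+k}-1=\mu_{x-k}-1=\mu'_{x-k}-1,$$
which contradicts Lemma \ref{lem:steep}.\qed
\end{proof}

\section{Conclusion}

Proposition \ref{prop:lower} gives $\E\Gamma_x\ge c\varepsilon L^{2/3}$ for $x\le(1-\varepsilon)L$ and, after summation, $\E\sum_x\Gamma_x\ge cL^{5/3}$. Since $|\Gamma_x|\le CL$ always holds, Proposition \ref{prop:upper} gives the matching upper bounds. This is the first item of Theorem \ref{thm:main}. The other two are Propositions \ref{prop:troughs} and \ref{prop:avalanche}, and the proof is complete.

The theorem gives the order of the gap but not its limit. The current through column $x$ is $x$, so the local slope should be $s-\Theta(x^{-1/3})$. In agreement with the singular diffusion picture of \cite{ccgs2}, we expect the following.

\begin{conjecture}
For every rule with $n\ge2$ there is $c_*>0$ such that $L^{-2/3}\,\Gamma_{\lfloor yL\rfloor}$ tends to $c_*(1-y^{2/3})$ in probability, for all $y\in(0,1)$.
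\end{conjecture}

The full distribution of avalanche sizes, which the simulations of \cite{knwz} suggest is multifractal, also remains open.

\begin{thebibliography}{99}
\bibitem{btw} P. Bak, C. Tang, K. Wiesenfeld. Self-organized criticality. \emph{Phys. Rev. A} 38 (1988), 364.
\bibitem{burk} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19.
\bibitem{ccgs1} J. M. Carlson, J. T. Chayes, E. R. Grannan, G. H. Swindle. Self-organized criticality in sandpiles: nature of the critical phenomenon. \emph{Phys. Rev. A} 42 (1990), 2467.
\bibitem{ccgs2} J. M. Carlson, J. T. Chayes, E. R. Grannan, G. H. Swindle. Self-organized criticality and singular diffusion. \emph{Phys. Rev. Lett.} 65 (1990), 2547.
\bibitem{cfkkp} A. B. Chhabra, M. J. Feigenbaum, L. P. Kadanoff, A. J. Kolan, I. Procaccia. Sandpiles, avalanches, and the statistical mechanics of nonequilibrium stationary states. \emph{Phys. Rev. E} 47 (1993), 3099.
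\bibitem{dhar} D. Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64 (1990), 1613.
\bibitem{dsc} P. Diaconis, L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6 (1996), 695.
\bibitem{flp} A. Fey, L. Levine, Y. Peres. Growth rates and explosions in sandpiles. \emph{J. Stat. Phys.} 138 (2010), 143.
\bibitem{hjjm} C. Hoffman, T. Johnson, M. Junge, J. Meisel. Activated random walk exhibits self-organized criticality. arXiv:2605.00207.
\bibitem{kckfp} L. P. Kadanoff, A. B. Chhabra, A. J. Kolan, M. J. Feigenbaum, I. Procaccia. Critical indices for singular diffusion. \emph{Phys. Rev. A} 45 (1992), 6095.
\bibitem{knwz} L. P. Kadanoff, S. R. Nagel, L. Wu, S. Zhou. Scaling and universality in avalanches. \emph{Phys. Rev. A} 39 (1989), 6524.
\bibitem{krug} J. Krug. Landslides on sandpiles: some moment relations in one dimension. \emph{J. Stat. Phys.} 66 (1992), 1635.
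\bibitem{llp} E. Lenglart, D. L\'epingle, M. Pratelli. Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales. \emph{S\'eminaire de Probabilit\'es} XIV (1980), 26.
\bibitem{omt} J. G. Oliveira, J. F. F. Mendes, G. Tripathy. Roughness of sandpile surfaces. arXiv:cond-mat/0312533.
\bibitem{pr11} K. Perrot, E. R\'emila. Transduction on Kadanoff sand pile model avalanches, application to wave pattern emergence. MFCS 2011. arXiv:1106.2670.
\bibitem{pr14} K. Perrot, E. R\'emila. Emergence of wave patterns on Kadanoff sandpiles. LATIN 2014. arXiv:1312.4066.
\bibitem{pr15} K. Perrot, E. R\'emila. Emergence on decreasing sandpile models. MFCS 2015.
\end{thebibliography}

\appendix

\section{Analysis of the digits}\label{app:digits}

This appendix proves the three items of Lemma \ref{lem:digits}. Let $\mathcal P_t$ be the transition operator of the random walk on $G$. Norms on a finite set refer to the uniform probability.

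\begin{proof}[of (a)]
The characters $\chi$ of $G$ form an orthonormal basis of eigenfunctions of $\mathcal P_1$, with eigenvalues $\exp\sum_x(\chi(\one_x)-1)$. For a non-trivial $\chi$, take the largest $x$ with $\chi(\one_x)\ne1$. Since $R\one_x=0$ in $G$, we have $\chi(\one_x)^n=1$. The eigenvalue thus has modulus at most $\exp(\cos(2\pi/n)-1)<1$. Expanding $f$ in this basis proves the claim.\qed
\end{proof}

\begin{proof}[of (b)]
A finite irreducible chain in continuous time contracts $L^2$ into $L^4$ at all large times \cite[Theorem 3.5]{dsc}. Apply this to a Poisson process modulo $n$ and to its time reversal. By duality, there is an integer $t_*$ such that adding a Poisson variable of parameter $t\ge t_*$ contracts $L^{4/3}(\Z/n\Z)$ into $L^4(\Z/n\Z)$.

We deduce $\|\mathcal P_tf\|_4\le\|f\|_{4/3}$ for $t\ge t_*$ by induction on $L$, following the usual proof for product spaces. The subgroup generated by $\one_L$ has order $n$, and the quotient is the group for $L-1$ columns. Let $\mathcal P'_t$ be the transition operator on the quotient, and let $\bar f(\mathcal C)$ be the $L^{4/3}$ norm of $f$ on a coset $\mathcal C$. The grains dropped on column $L$ act within each coset, and the other grains act by translations. By the case of $\Z/n\Z$ and Minkowski's inequality, the $L^4$ norm of $\mathcal P_tf$ on $\mathcal C$ is at most $\mathcal P'_t\bar f(\mathcal C)$. Hence
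$$\|\mathcal P_tf\|_4\le\|\mathcal P'_t\bar f\|_4\le\|\bar f\|_{4/3}=\|f\|_{4/3}.$$

Let $\mathcal Q_kf=\E[1_{\mathcal E_k}f(d(k+1))\mid d(k)]$. H\"older's inequality gives $\|\mathcal Q_kf\|_{4/3}\le\pi^{1/2}\|f\|_4$. Keep at least $\nu/(t_*+1)$ of the indices, pairwise at distance at least $t_*+1$. The probability that all the kept events occur is the mean of $\mathcal Q_{k_1}\mathcal P_{k_2-k_1-1}\mathcal Q_{k_2}\cdots1$. Each $\mathcal Q_k$ contributes a factor $\pi^{1/2}$, so $\gamma=1/(2t_*+2)$ works.\qed
\end{proof}

\begin{proof}[of (c)]
We first show that carries settle quickly. By \eqref{eq:carry}, $e_i=0$ for $i<x$, and $(e_x,e_{x+1})$ is one of $(1,1)$, $(1,0)$, $(0,0)$, $(0,-1)$. Every later $e_i$ lies between the minimum and the maximum of the $p$ preceding values. So $e$ takes its values in $\{0,1\}$ or in $\{-1,0\}$.

Call \emph{run} a block of $p$ consecutive digits equal to $n-1$, beyond column $x+1$. On a run, $e_i=\lceil\frac1n\sum r_je_{i-j}\rceil$. If one of the $p$ values before the run is the upper value, then $e$ takes the upper value on the whole run, because all $r_j$ are positive. Otherwise it keeps the lower value. In both cases $e$ is constant on the run, hence from there on.

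Let $f=S_j-S_i$ with $i<j$, and let $\partial_xf$ be the change of $f$ when a grain is added on column $x$. This variable is bounded, and it is centred because the uniform law on $G$ is invariant under translation. It vanishes for $x>j$, and depends only on $d_x,d_{x+1},\dots$ up to the end of the first run. For $x<i$, it vanishes if $[x+2,i]$ contains a run. A stretch of $k$ digits contains no run with probability at most $Ce^{-ck}$. So $\partial_xf=\sum_{k\ge0}f_{x,k}$, where
$$f_{x,k}=\E[\partial_xf\mid d_1,\dots,d_{x+k}]-\E[\partial_xf\mid d_1,\dots,d_{x+k-1}]$$
satisfies $\|f_{x,k}\|_q\le Ce^{-c_q(k+(i-x)_+)}$.

We use two standard martingale inequalities, valid for $q\ge2$ \cite{burk,llp}. Martingale differences $X_x$ satisfy $\|\sum X_x\|_q^2\le C_q\sum\|X_x\|_q^2$. A martingale $M$ started at $0$, with jumps at most $1$ in absolute value and predictable quadratic variation $\mathcal V$, satisfies $\|M_t\|_q\le C_q(1+\|\mathcal V_t\|_{q/2}^{1/2})$.

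For fixed $k$, the $f_{x,k}$ are martingale differences in $x$. The first inequality gives $\|\sum_x\partial_xf\|_q\le C_q\sqrt{j-i}$. The martingale $f(t)-f(0)-\int_0^t\sum_x\partial_xf$ has bounded jumps, and $\mathcal V_t=\int_0^t\sum_x(\partial_xf)^2$ has $L^{q/2}$ norm at most $C_qt(j-i)$. For $t\le1$, the second inequality gives
$$\|f(t)-f(0)\|_q\le C_q\big(1+\sqrt{t(j-i)}\big).$$
It gives the same bound for the increments of the two sums of independent variables in the statement.

Finally, every subinterval of $I$ is a union of dyadic blocks, at most two of each length. So the $L^q$ norm of the oscillation is at most
$$C_q\sum_{2^k\le\ell}(\ell/2^k)^{1/q}\big(1+\sqrt{t2^k}\big)\le C_q\big(\ell^{1/q}+\sqrt{t\ell}\big).$$
We may take $\ell\le L$, and the claim follows.\qed
\end{proof}

\section{Analysis of the costs}\label{app:cost}

This appendix proves Lemma \ref{lem:pay}. We show that the cost is typically a small multiple of $\bar x$, then that exceptional costs cannot accumulate along a path, and then build $K$. For integers $k,\beta\ge0$, let
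$$X_{k,\beta}=\max\big\{W_k(x)/\bar x\ :\ 0\le x\le L,\ \beta\xi\le\bar x<(\beta+1)\xi\big\},$$
with $X_{k,\beta}=0$ if there is no such $x$.

\begin{lemma}\label{lem:moment}
For $q\ge100$ there is $C_q$, independent of $\lambda$, such that $\|X_{k,\beta}\|_q\le C_q\lambda^{-2}$ as soon as $L$ is large enough in terms of $q$ and $\lambda$.
\end{lemma}

\begin{proof}
Fix $j$ and $t$, and let $f=\alpha_jP-F^j$. If $B^j_x>0$, it is the height of $f_x$ above a chord with endpoints $y<x<z$. This height equals $\frac{(x-y)(z-x)}{z-y}$ times the difference between the means of $\nabla f$ on $(y,x]$ and on $(x,z]$. For $\nabla P$, that difference is at most $-\rho(z)(z-y)/2$. Rounding $z-y$ up to a power of two $\ell\le2L$, we get
\begin{equation}\label{eq:chord}
B^j_x\le\sum_\ell\ell\,\Big(O_\ell(x)-\tfrac14\alpha_j\rho(x+\ell)\,\ell\Big)_+,
\end{equation}
where $O_\ell(x)$ is the oscillation of $\nabla F^j$ on $[x-\ell,x+\ell]\cap[1,L]$. Recall that $\nabla F=R^{-1}S$, and that $R^{-1}$ has a summable kernel. By Lemma \ref{lem:digits}(c), every fixed moment norm of the oscillation of $\nabla F^j$ on an interval of length $3\ell$ is $O(N_\ell)$, where
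$$N_\ell=L^{1/100}+\sqrt{2^{-j}\ell}.$$

Let $I$ be an interval of length at most $\xi$ on which $\bar x$ varies by a factor at most $2$. Write $\rho$ for $\min_I\rho$, and set
$$\ell_0=\frac{L^{1/100}}{\alpha_j\rho}+\frac{2^{-j}}{(\alpha_j\rho)^2}.$$
Then $\ell_0\le C\xi$ and $N_\ell\le2\alpha_j\rho\ell_0\max(1,\sqrt{\ell/\ell_0})$. For $x\in I$ and $\ell>\ell_0$, we claim that
\begin{equation}\label{eq:margin}
\alpha_j\rho(x+\ell)\,\ell\ge c\,N_\ell\,(\ell/\ell_0)^{1/10}.
\end{equation}
If $\ell\le\bar x$, this follows from $\rho(x+\ell)\ge c\rho$. If $\ell>\bar x$, it follows from the four bounds $\rho(x+\ell)\ell\ge cL^{1/6}\sqrt\ell$, $\ N_\ell\le2\sqrt\ell$, $\ \alpha_j\ge c/\log^2L$ and $(\ell/\ell_0)^{1/10}\le(2L\rho)^{1/10}\le L^{1/9}$.

For $\ell\le\ell_0$, bound the positive part in \eqref{eq:chord} by $O_\ell(x)$. For $\ell>\ell_0$, use \eqref{eq:margin} and the inequality $(O-y)_+\le O^{31}/y^{30}$. In both cases, the maximum of the term of index $\ell$ over any $\ell$ consecutive columns of $I$ has $L^q$ norm at most
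$$C_q\,\alpha_j\rho\ell_0^2\,\min(\ell/\ell_0,\ \ell_0/\ell).$$
We need at most $1+\xi/\ell$ such groups of columns, and $2^j$ values of $t_j$. A maximum of $N$ variables costs a factor $N^{1/q}$ in norm. Summing over $\ell$ and $j$, we obtain
$$\big\|\max_IW_k\big\|_q\le C_q\sum_j2^j\rho\ell_0^2\Big(\frac{2^j\xi}{\ell_0}\Big)^{1/q}
\le C_q\Big(\frac{L^{1/25}}{\delta\rho}+\frac{(\xi\rho^2)^{1/q}}{\rho^3}\Big),$$
where the two terms come from the two terms of $\ell_0$. By \eqref{eq:rho} and the definition of $\rho$, for any $x\in I$ this is at most
$$C_q\,\bar x\,\Big(L^{-1/40}+\lambda^{-2}\sqrt{\bar x/L}\Big).$$
A block with $\beta\ge1$ is a single interval $I$. The block $\beta=0$ is a union of $O(\log L)$ intervals on which $\bar x$ grows geometrically, and we sum their bounds.\qed
\end{proof}

The next step is the first moment count commonly used in last passage percolation.

\begin{lemma}\label{lem:path}
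Let $\epsilon>0$, and let $\lambda$ be a large enough constant. With probability $1-O(L^{-4})$, every sequence of integers $\beta_0,\dots,\beta_{\xi-1}$ in $[0,3L/\xi]$ satisfies
$$\sum_{k<\xi}X_{k,\beta_k}\le\epsilon N,\qquad\text{where } N=\xi+\sum_k|\beta_{k+1}-\beta_k|.$$
\end{lemma}

\begin{proof}
Take $q=100/\gamma$ and $v_0=C_q\lambda^{-2}$, so that $\Prob(X_{k,\beta}>v)\le(v_0/v)^q$. Except with probability $O(L^{-4})$, all the variables concerned are at most $\sqrt L$.

Fix $N\le L^2$, a level $v=2^iv_0\le\sqrt L$ with $i\ge0$, and $\nu\le\xi$. To specify $\nu$ points $(k,\beta_k)$ of a sequence with this value of $N$, we give their times, the first block, and the successive differences. The number of choices is at most
$$\binom\xi\nu\cdot L\cdot2^\nu\binom{N+\nu}\nu\le L\,\big(4e^2N^2/\nu^2\big)^\nu.$$
By Lemma \ref{lem:digits}(b), $X$ exceeds $v$ at all $\nu$ points with probability at most $(v_0/v)^{4\nu}$. Take $\nu=\lceil10N(v_0/v)^2+10\ln L\rceil$. The probability that some sequence has $\nu$ such points is then at most $L\cdot0.3^\nu\le L^{-11}$, and it is zero if $\nu>\xi$.

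After a union bound over $N$ and $v$, every sequence satisfies
$$\sum_kX_{k,\beta_k}\le v_0\xi+\sum_v2v\,\big(10N(v_0/v)^2+10\ln L\big)\le41v_0N+C\sqrt L\ln L.$$
Since $N\ge\xi$, it suffices to choose $\lambda$ with $42v_0\le\epsilon$.\qed
\end{proof}

\begin{proof}[of Lemma \ref{lem:pay}]
Choose $\epsilon$ with $2\epsilon+12\epsilon^2\le\eta$. Cut time into \emph{epochs} of length $\xi$. By stationarity, with probability $1-O(L^{-2})$, the conclusion of Lemma \ref{lem:path} holds in every epoch that meets $[0,L^2]$. We use the variable $z=\bar x$, let it range over $\{0,\dots,3L\}$, and extend the costs by zero.

Within an epoch, number the unit time intervals from $0$ to $\xi-1$. Let $K^0=0$. Let $K^{k+1}$ be the least function above $f=K^k+W_k$ such that $K^{k+1}_z-\delta z^2/2$ is concave. All these functions vanish at $z=0$. A least concave majorant is attained on chords, so for each $z$ there is a random point $Y$, taking at most two values, such that $\E Y=z$ and
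$$K^{k+1}_z=\E\Big[f_Y-\frac\delta2(Y-z)^2\Big].$$
Here the expectation is over $Y$ only. Since $f_0=0$, $Y\le3L$ and $\delta/L\ge1/(8\xi^2)$, we get for $z\ge1$
$$\frac{K^{k+1}_z}{z}\le\max_{y\ge1}\Big(\frac{f_y}{y}-\frac{(y-z)^2}{48\xi^2}\Big).$$
Iterating this bound yields a sequence $y_0,\dots,y_{\xi-1},y_\xi=z$. Put $\beta_k=\lfloor y_k/\xi\rfloor$ and $v_k=|y_{k+1}-y_k|/\xi$, so that $|\beta_{k+1}-\beta_k|\le1+v_k$. By Lemma \ref{lem:path},
$$\frac{K^\xi_z}{z}\le\sum_{k<\xi}\Big(X_{k,\beta_k}-\frac{v_k^2}{48}\Big)\le\sum_{k<\xi}\Big(2\epsilon+\epsilon v_k-\frac{v_k^2}{48}\Big)\le\eta\xi .$$
Thus $0\le K^k_z\le\eta\xi z$ for all $k\le\xi$. For $1\le z\le2L$, the slope at $z$ of the concave function $K^k_z-\delta z^2/2$ lies between the slopes of its chords on $[z,3L]$ and $[0,z]$. As $\delta L\le8\xi$, this gives $|\nabla K^k_z|\le C\xi$.

At the integer time $t=i\xi+k$, with $0\le k<\xi$, define $K(t)=\eta i\xi z+K^k$, using the functions of epoch $i$. Interpolate linearly between integer times. The inequality $K(t+1)-K(t)\ge W_t$ holds by construction inside an epoch, and at its end because $K^\xi_z\le\eta\xi z$. Restricting to $z=x+1/\delta$ with $0\le x\le L$ gives the other three properties.\qed
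\end{proof}

\end{document}
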